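# Nonparametric Identification of Optimal Sequential Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applications of the Weitzman (1979) model report search costs in money, and rely on parametric distributions to obtain them. This paper determines what the data reveal without those distributions. When tastes, beliefs and costs vary arbitrarily across consumers, we characterize exactly which moments of the cost distribution are identified. Posted prices identify none. A cost shifter identifies changes in costs, and fees revealed at inspection identify their levels. In either case, a market with $J$ products identifies the first $J$ moments of a consumer-level cost and, in general, nothing more. The worst-case Wasserstein distance between observationally equivalent distributions is of exact order $1/J$. The additive specification used in applied work yields much more. Under regularity conditions, three products and posted prices identify the distribution of pre-search tastes, the distribution of match values below the highest reservation level, and the distribution of search costs up to one additive constant. That constant is identified if and only if costs come arbitrarily close to zero. We also obtain conditional moments from narrow price variation, give a simulation-free estimator, and cover multi-stage search.

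## 1 Introduction

Clickstream data show which products a consumer examined before buying or leaving. Researchers usually read such data through the model of Weitzman (1979). They use the estimates to put a money value on search frictions, to separate frictions from preferences, and to evaluate platform design. All three uses depend on the distribution of search costs.

Zhang (2025) shows that an optimal search path is equivalent to a partial ranking of reservation values and purchase values, which makes the likelihood simple. Search costs, however, do not appear in the ranking. They are inferred from reservation values through the distribution of what a consumer may find on inspection. Applied work assumes this distribution, usually including its variance, and the cost estimates inherit the assumption (Zhang, 2025, Section 4.2; Ursu et al., 2025). What do search data say about search costs when no such distribution is assumed?

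The difficulty is that a consumer may skip a product because inspection is costly, because she expects little from it, or because she expects to learn little. All three can differ across consumers, and each consumer is seen once. We answer the question first with no restriction on this heterogeneity, and then in the additive model that dominates applications.

Our first main result, Theorem 1, is a necessary and sufficient condition for two cost distributions to be consistent with the same data. Three conclusions follow.

1. Posted prices reveal nothing about search costs, even when the full click order is recorded. Costs depend on the part of the match-value distribution above the reservation value, and behavior does not depend on how far above it a draw falls.
2. A cost shifter, such as distance or list position, reveals changes in costs. A fee that is disclosed at inspection and recorded by the researcher reveals levels.
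3. Each product supplies one unbiased measurement of the consumer's cost. Thus $J$ products identify $J$ moments of a consumer-level cost, and no other function of it has an identified mean.

The theorem also gives the exact worst-case ambiguity in the mean of any continuous function of costs. The distribution of a consumer-level cost is pinned down at rate $1/J$, so a cross-section from a large market suffices to recover it.

Our second main result, Theorem 2, concerns the additive model. We leave unknown the joint distribution of pre-search tastes, the distribution of post-search match values, and the distribution of costs. Three products and posted prices identify all three, apart from a location normalization and the match-value tail above the highest reservation level. That tail affects the cost distribution through a single additive constant. No cost shifter is needed, and the regularity conditions apply only to the true model. They hold, for example, for normal shocks with log-normal costs.

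Section 2 sets up the model. Sections 3 and 4 present the two main results, and Section 4 also treats limited price variation and estimation. Section 5 covers multi-stage search, Section 6 discusses welfare and limitations, and Section 7 concludes. Proofs are in the Appendix.

### 1.1 Related Literature

Three lines of work are closest to ours. The first studies identification in empirical search models. Morozov et al. (2021), Ursu et al. (2025) and Zhang (2025) give arguments for parametric versions of the Weitzman model. Yavorsky et al. (2021) use a cost shifter to identify the variance of normal match values. Moraga-González et al. (2023) separate costs from preferences under a parametric cost distribution. Liu (2021) estimates coefficients in utility and cost without specifying the match-value distribution, and Onzo and Ansari (2025) use Bayesian nonparametric priors and discuss their identification. Abaluck et al. (2025) recover preferences from attributes hidden before search; our fees are such an attribute. Sato and Shirakawa (2026) characterize the search behavior that is feasible when the information structure is unknown. In homogeneous-good markets, Hong and Shum (2006) and Moraga-González et al. (2013) recover costs from equilibrium prices. To our knowledge, no earlier work characterizes what the Weitzman model identifies under unrestricted heterogeneity, or identifies the additive model with all three distributions unknown.

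The second line gives static representations of optimal search. We use the effective values of Kleinberg et al. (2016), Armstrong (2017) and Choi et al. (2018). Our Lemma 1 is the no-purchase case of these representations and of Zhang's (2025) ranking. The relation between changes in costs and changes in reservation values that we exploit is standard; Choi (2026) uses it to prove Pandora's rule.

The third line concerns latent heterogeneity. Fox et al. (2012) and Allen and Rehbeck (2020) recover moments of random coefficients from derivatives of demand, the latter through symmetry of cross derivatives. Theorem 3 uses a symmetry of this kind between clicks and purchases. The passage from moments to Wasserstein distance follows Tian et al. (2017). Theorem 2 resembles the repeated-measurement results of Kotlarski (1967) and Hu and Schennach (2008), but our measurements are censored and are never observed at the individual level. Its proof borrows from Lamperti (1958) the idea that an isometry preserving disjoint supports comes from a change of variables.

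## 2 The Weitzman Model and the Data

### 2.1 The Search Process

A consumer faces products $j\in\mathcal J=\{1,\dots,J\}$ and an outside option worth $0$. Before searching she sees a price $p_j\in\mathbb R$ and a cost shifter $d_j\in D$ for each product. Inspecting product $j$ costs $c_j(d_j)$ and reveals a match value $u_j$. She can buy only an inspected product, and buying $j$ yields $u_j-p_j$.

Her **type** is $\theta=(F_j,c_j)_{j\in\mathcal J}$. Here $F_j$ is a distribution with finite mean and $c_j:D\to(0,\infty)$ is strictly increasing. Except in Sections 3.1 and 4.2, $D=\{1,\dots,R\}$, and $R=1$ means that there is no shifter. A **population** is any distribution of types. Values and costs are measured in money, so price sensitivity may also vary arbitrarily across consumers.

**Assumption 1 (Independence).** The consumer knows $\theta$. Given $\theta$, the values $u_1,\dots,u_J$ are independent with distributions $F_1,\dots,F_J$.

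**Assumption 2 (Invariance and Exogeneity).** Values and costs do not change during search, and recall is free. The distribution of $(\theta,u)$ does not depend on $(p,d)$.

Values may be arbitrarily dependent in the population, since Assumption 1 conditions on everything the consumer knows. Other observed covariates are held fixed throughout.

The **data** are the distribution of the action sequence (the ordered inspections and the final choice) at every $(p,d)$. Two populations are **observationally equivalent** if they generate the same data. A feature is **identified** if it is the same in any two observationally equivalent populations.

We also consider data **with fees**. Inspection then reveals in addition a charge $t_j$, such as a shipping cost, and buying yields $u_j-t_j-p_j$. Fees are independent of one another and of $(\theta,u,p,d)$. Their distribution has finite mean and full support, and is known to consumers and the researcher. The researcher records all fees, and the data are the distribution of the action sequence at every $(p,d,t)$. Unless fees are mentioned, there are none.

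### 2.2 Optimal Search and the No-Purchase Event

Let $G_j(y)=\mathbb E[(u_j-y)^+\mid\theta]$. The reservation value $z_j(d)$ and the effective value $w_j(d)$ are defined by
$$
G_j(z_j(d))=c_j(d),\qquad w_j(d)=\min\{u_j,z_j(d)\}. \tag{1}
$$
With fees, $u_j-t_j$ replaces $u_j$ in these definitions.

Consumers follow Weitzman's optimal rule. They inspect the uninspected product with the highest $z_j-p_j$ if that number strictly exceeds the best net value in hand, which is initially $0$. Otherwise they stop and take the best option in hand. Remaining ties are broken by a fixed order with the outside option first.

Let $Q_S(p,d)$ be the probability that a consumer buys nothing and inspects no product outside $S\subseteq\mathcal J$. Write $N_j(p,d)=\Pr(w_j(d)\le p\mid\theta)$.

**Lemma 1.** *For every $S$,*
$$
\begin{aligned}
Q_S(p,d)&=\Pr\big(w_j(d_j)\le p_j\ \text{ for } j\in S,\quad z_j(d_j)\le p_j\ \text{ for } j\notin S\big)\\
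&=\mathbb E\Big[\prod_{j\in S}N_j(p_j,d_j)\prod_{j\notin S}\mathbf 1\{z_j(d_j)\le p_j\}\Big].
\end{aligned}\tag{2}
$$
*With fees, the same holds conditional on $t$.*

*Proof.* See Appendix A.1.

All of our positive results use only the probabilities $Q_S$. All of our negative results allow the researcher to see the entire action sequence.

## 3 Identification under Unrestricted Heterogeneity

### 3.1 Illustrative Example

Let inspection cost $c+\tau d$, with $d\in[0,1]$ and $\tau\in(0,5]$. Each product is a hit with probability $q=\tau/5$. A hit is worth $10+c/q$ and a miss is worth $0$. By (1), every consumer has the reservation value $10-5d$, whatever her $c$ and $\tau$.

A consumer who finds a hit buys it at once, however large it is. Hence $c$ has no effect on behavior. The slope $\tau$ matters only through the hit probability, and each product is drawn at most once. The probability of any action sequence is therefore a polynomial in $\tau$ of degree at most $J$.

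Compare a population with $\tau=2$ to one split equally between $\tau=1$ and $\tau=3$. With one product they generate the same data. With two products priced at $1$, the probability of inspecting both and leaving is $0.36$ in the first population and $0.40$ in the second.

The example shows that one cannot hope for cost levels or for more than $J$ moments. It turns out to be the worst case: the $J$ moments are recoverable in every population.

### 3.2 Theoretical Formalization

The failure to identify levels occurs at every data set.

**Proposition 1.** *For every type $\theta$ and every $b\in(0,\infty)^J$, there is a type with cost schedules $c_j(d)-c_j(1)+b_j$ that has the same reservation values as $\theta$ and generates the same distribution of action sequences at every $(p,d)$.*

*Proof.* See Appendix A.2.

The new type is obtained by stretching match values above $z_j(1)$. Applying this to each consumer shows that any data generated by the model are consistent with any distribution of baseline costs.

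To state what is identified, let $K$ be a compact set of cost profiles $c=(c_1,\dots,c_J)$, each $c_j$ being a positive and strictly increasing vector in $\mathbb R^R$. The set $K$ expresses whatever the researcher is willing to assume about costs. Beliefs, and their dependence on costs, remain unrestricted. Let $\mathcal M$ be the linear span of the following functions on $K$, over all $S\subseteq\mathcal J$ and $d\in D^J$:
$$
\prod_{j\in S}\big(c_j(d_j)-c_j(1)\big)\quad\text{without fees},\qquad\qquad \prod_{j\in S}c_j(d_j)\quad\text{with fees}.
$$
The empty product is $1$.

**Theorem 1.** *Under Assumptions 1 and 2, with or without fees, two distributions $\nu$ and $\nu'$ on $K$ are the cost distributions of some pair of observationally equivalent populations if and only if*
$$
\int M\,d\nu=\int M\,d\nu'\qquad\text{for all }M\in\mathcal M. \tag{3}
$$
*For every continuous $\Phi:K\to\mathbb R$, the largest difference in $\mathbb E\,\Phi(c)$ between two observationally equivalent populations with costs in $K$ equals*
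$$
2\min_{M\in\mathcal M}\ \max_{c\in K}\ |\Phi(c)-M(c)|. \tag{4}
$$
*In particular, $\mathbb E\,\Phi(c)$ is identified if and only if $\Phi\in\mathcal M$.*

*Proof.* See Appendix A.3.

The positive half rests on an identity that holds consumer by consumer:
$$
\int_{\mathbb R}\big[N_j(p,d)-N_j(p,1)\big]\,dp=c_j(d)-c_j(1). \tag{5}
$$
When inspection becomes more costly, the area under the consumer's demand curve shrinks by exactly the added cost, whatever her beliefs. Independence makes the no-purchase probability a product over goods, so these areas can be multiplied across products before averaging over consumers. The negative half constructs, for any $K$, consumers who share the same reservation values and whose match-value distributions are affine in their costs.

Most applications give each consumer a single cost parameter. The theorem then takes the following form.

**Corollary 1.** *Let $R\ge2$ and $c_j(d)=c_j^0+\tau\kappa(d)$, where $0=\kappa(1)<\dots<\kappa(R)$ are known. Let $\tau$ lie in $[\underline\tau,\overline\tau]\subset(0,\infty)$ and each $c_j^0$ in a compact subinterval of $(0,\infty)$.*

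1. *For continuous $\varphi$, the mean $\mathbb E\,\varphi(\tau)$ is identified if and only if $\varphi$ is a polynomial of degree at most $J$.*
2. *The largest Wasserstein-1 distance between the distributions of $\tau$ in two observationally equivalent populations lies between*
$$
\frac{\overline\tau-\underline\tau}{J+1}\qquad\text{and}\qquad\frac\pi2\cdot\frac{\overline\tau-\underline\tau}{J+1}.
$$
3. *If $\tau$ takes at most $J/2$ values, every observationally equivalent population has the same distribution of $\tau$.*

*With fees, no shifter, and a cost $c_j=c$ common to all products, the same three statements hold for the level $c$.*

*Proof.* See Appendix A.4.

Knowing $\kappa$ is inessential. After normalizing $\kappa(2)=1$, it is identified by the ratios of mean cost increments.

## 4 Identification and Estimation in Empirical Specifications

### 4.1 The Additive Model

Applied work usually follows Kim et al. (2010) in writing
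$$
u_j=\xi_j+\varepsilon_j,\qquad c_j=c. \tag{6}
$$
The consumer knows her pre-search tastes $\xi=(\xi_1,\dots,\xi_J)$ and her cost $c>0$. Inspection reveals $\varepsilon_j$. The $\varepsilon_j$ are i.i.d. with a distribution $F$ that has finite mean, and $\xi$, $c$ and $\varepsilon$ are mutually independent. We assume no shifter and no fees.

An **additive structure** consists of a distribution of $\xi$ on $\mathbb R^J$, a distribution $F$, and a distribution of $c$. All three are unknown. The tastes $\xi$ may be correlated across products in any way, and so absorb random coefficients on non-price attributes.

Let $G(y)=\mathbb E(\varepsilon_j-y)^+$ and $X=G^{-1}(c)$, so that $z_j=\xi_j+X$. Let $\underline c$ be the infimum of the support of $c$, and let $\bar x\le\infty$ be the supremum of the support of $X$.

**Assumption 3 (Regularity).**

(a) $F$ is continuous and strictly increasing. If $\mathbb E f(X)^2<\infty$ and $\mathbb E[f(X)F(X-x)]=0$ for all $x\ge0$, then $f(X)=0$ almost surely.

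(b) The characteristic function of $z=(z_1,\dots,z_J)$ is nonzero on a dense subset of $\mathbb R^J$.

Part (a) holds for every cost distribution when $F$ is normal, logistic or Gumbel. Part (b) concerns a distribution that Lemma 1 identifies. It holds when $\xi$ is normal and $\underline c>0$, and also when $\xi$ and $\varepsilon$ are normal and $c$ is log-normal or exponential. Appendix A.6 verifies these claims. Under (a), $\bar x=\infty$ exactly when $\underline c=0$.

**Theorem 2.** *Let $J\ge3$, and let the data be generated by an additive structure satisfying Assumption 3. For any observationally equivalent additive structure $(\tilde\xi,\tilde F,\tilde c)$, whether or not it satisfies Assumption 3, there are constants $a$ and $b$ such that*
$$
\tilde\xi\overset d=\xi-a\mathbf 1,\qquad \tilde F(v+a)=F(v)\ \text{ for all }v<\bar x,\qquad \tilde c\overset d=c+b.
$$
*If $\underline c=0$, then $b=0$, and the whole structure is identified up to the location constant $a$. If $\underline c>0$, every $b>-\underline c$ is attained by an observationally equivalent additive structure.*

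*Proof.* See Appendix A.5.

The proof works with the gaps $z_j-w_j=(X-\varepsilon_j)^+$, which are censored measurements of $X$ that do not involve tastes. Two products supply two such measurements. The reservation value of a third product is used to cancel the unknown distribution of $\xi$ while retaining information about $X$.

Theorem 2 separates the two things that conventional normalizations do. The distribution of pre-search tastes and the shape of the cost distribution need no parametric assumption and no cost shifter. The level of costs is different. When $\underline c>0$, as in the common specification with one cost for everybody, the estimated level comes from the assumed tail of $F$ above $\bar x$, about which the data are silent.

### 4.2 Limited Price Variation and Estimation

Theorem 1 uses prices over the whole real line. Click data allow us to dispense with this. Return to unrestricted beliefs, let $D$ be an interval, and suppose
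$$
c_j(d)=c_j^0+\tau d,
$$
where $c_j^0$ and $\tau>0$ are arbitrary components of the type. Suppose that $(p_j,d_j)$ varies only in a bounded open rectangle $B_j$, which may be arbitrarily small. Let $(p,d)$ have a density $f$ that is bounded away from zero on $\prod_jB_j$.

Choose smooth functions $\varphi_j$ with compact support in $B_j$, and define the consumer weight
$$
W=\prod_{j}\int\varphi_j\big(z_j(d),d\big)\,dd .
$$
Let $Y_S$ indicate that the consumer buys nothing and inspects no product outside $S$.

**Theorem 3.** *Under Assumptions 1 and 2, for every $S\subseteq\mathcal J$,*
$$
\mathbb E\big[\tau^{|S|}W\big]=(-1)^J\,\mathbb E\left[\frac{Y_S}{f(p,d)}\prod_{j\in S}\partial_d\varphi_j(p_j,d_j)\prod_{j\notin S}\partial_p\varphi_j(p_j,d_j)\right]. \tag{7}
$$
*If $\mathbb E\tau^J<\infty$, then for every observed $d$ and every $k\le J$, the conditional moment $\mathbb E[\tau^k\mid z(d)=y]$ is identified for almost every $y$ in the observed price range, with respect to the distribution of $z(d)$.*

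*Proof.* See Appendix A.7.

For a consumer on the margin of inspecting $j$, one more unit of the shifter lowers the reservation value by $\tau/(1-F_j(z_j))$. Had she inspected, she would have bought with probability $1-F_j(z_j)$. The unknown belief cancels. The response of purchases to the shifter is therefore $\tau$ times the response of clicks to price.

Theorem 3 thus shows how costs vary with consumers' pre-search valuations. The example in Section 3.1 shows that a continuous shifter does not deliver moments beyond the $J$th.

When $f$ is known, as in a platform experiment, the right side of (7) is the mean of a bounded observable variable. Its sample average is unbiased and asymptotically normal at rate $\sqrt n$, and requires neither simulation nor optimization. It is an average-derivative estimator in the sense of Härdle and Stoker (1989). Equation (7) also yields a test, since its right side must be the same for all sets $S$ of equal size.

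## 5 Multi-Stage Information Acquisition

Suppose that product $j$ requires $L$ actions in a fixed order before it can be bought, as in Gibbard (2022) for $L=2$. Action $\ell$ costs $c_{j\ell}(d_{j\ell})>0$, which is increasing in its own shifter, and reveals a signal. The last action reveals $u_j$. Given the type, signals and values are independent across products, and their distribution does not depend on prices or shifters.

Let $\mathcal F_{j\ell}$ be the information about $j$ after $\ell$ actions, including the type. Starting from $w_{jL}=u_j$, define
$$
\mathbb E\big[(w_{j\ell}-z_{j\ell})^+\mid\mathcal F_{j,\ell-1}\big]=c_{j\ell},\qquad w_{j,\ell-1}=\min\{z_{j\ell},w_{j\ell}\}, \tag{8}
$$
with $z_{j\ell}$ measurable with respect to $\mathcal F_{j,\ell-1}$. The Gittins index of action $\ell$ is $z_{j\ell}-p_j$, and that of a purchase is $u_j-p_j$. It is optimal to take the available action with the highest index while that index is positive (Keller and Oldale, 2003; Kleinberg et al., 2016). We assume that consumers do so.

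**Proposition 2.** *For any set $S$, stages $\ell_j$ and shifter values $d_j$, the moment*
$$
\mathbb E\prod_{j\in S}\big(c_{j\ell_j}(d_j)-c_{j\ell_j}(1)\big)
$$
*is identified. In particular, if $c_{j\ell}(d)=c^0_{j\ell}+\tau_\ell\kappa_\ell(d)$ with known, strictly increasing $\kappa_\ell$ and $R\ge 2$, all joint moments of $(\tau_1,\dots,\tau_L)$ of total degree at most $J$ are identified.*

*Proof.* See Appendix A.8.

## 6 Discussion

Welfare questions divide along the same line as costs. Consumer surplus net of search costs equals $\mathbb E\max\{0,w_1-p_1,\dots,w_J-p_J\}$ (Kleinberg et al., 2016; Choi et al., 2018). Lemma 1 identifies the distribution of $w$, so surplus is always identified.

The gain from eliminating search costs is not. The type constructed in Proposition 1 satisfies $G_j'(p_j)\ge b_j-(p_j-z_j(1))^+$, where $G_j'$ is its gain function. Frictionless surplus therefore diverges as $b_j$ grows, while actual surplus is unchanged. Without fees, no data set places a finite upper bound on the gain. With fees, Appendix A.3 identifies the distribution of $u$, and hence the gain.

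When the shifter is a list position, two products cannot share a value. The proof of Theorem 1 then applies with a separate pair of positions for each product in $S$, so $2k$ positions deliver the $k$th moment.

The results have limits. Equation (4) is exact in the worst case, and the identified set at a particular population can be smaller than the set defined by (3). Theorem 2 assumes a common $F$ and a consumer-level cost independent of tastes. Product-specific random costs and dependence between costs and tastes are covered only by Theorem 1. Theorems 1 and 2 use unlimited price variation, and the estimator in (7) will be noisy when many products are involved. Finally, we require exogenous variation and a record of sessions without clicks.

## 7 Conclusion

Search data identify search costs without parametric assumptions, within limits that can be stated exactly. Under unrestricted heterogeneity, shifters reveal cost differences, post-inspection fees reveal cost levels, and each product adds one moment. In the additive model, three products reveal the entire cost distribution up to at most one constant. A researcher who needs the level of costs should look for an attribute that consumers learn only on inspection. One who needs their dispersion can rely on the number of products in place of repeated observations of each consumer.

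## References

Abaluck, J., G. Compiani and F. Zhang (2025). A method to estimate discrete choice models that is robust to consumer search. *Journal of Political Economy*.

Allen, R. and J. Rehbeck (2020). Identification of random coefficient latent utility models. arXiv:2003.00276.

Armstrong, M. (2017). Ordered consumer search. *Journal of the European Economic Association* 15.

Cheney, E. W. (1966). *Introduction to Approximation Theory*. McGraw-Hill.

Choi, M. (2026). Understanding Pandora's rule: Why it works and when it works. arXiv:2612.02097.

Choi, M., A. Y. Dai and K. Kim (2018). Consumer search and price competition. *Econometrica* 86.

Fox, J., K. Kim, S. Ryan and P. Bajari (2012). The random coefficients logit model is identified. *Journal of Econometrics* 166.

Gibbard, P. (2022). A model of search with two stages of information acquisition and additive learning. *Management Science* 68.

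Härdle, W. and T. Stoker (1989). Investigating smooth multiple regression by the method of average derivatives. *Journal of the American Statistical Association* 84.

Hong, H. and M. Shum (2006). Using price distributions to estimate search costs. *RAND Journal of Economics* 37.

Hu, Y. and S. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76.

Keller, G. and A. Oldale (2003). Branching bandits: A sequential search process with correlated pay-offs. *Journal of Economic Theory* 113.

Kim, J., P. Albuquerque and B. Bronnenberg (2010). Online demand under limited consumer search. *Marketing Science* 29.

Kleinberg, R., B. Waggoner and E. G. Weyl (2016). Descending price optimally coordinates search. *ACM Conference on Economics and Computation*.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics* 20.

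Lamperti, J. (1958). On the isometries of certain function-spaces. *Pacific Journal of Mathematics* 8.

Liu, J. (2021). Sequential search models: A pairwise maximum rank approach. arXiv:2104.13865.

Moraga-González, J. L., Z. Sándor and M. Wildenbeest (2013). Semi-nonparametric estimation of consumer search costs. *Journal of Applied Econometrics* 28.

Moraga-González, J. L., Z. Sándor and M. Wildenbeest (2023). Consumer search and prices in the automobile market. *Review of Economic Studies* 90.

Morozov, I., S. Seiler, X. Dong and L. Hou (2021). Estimation of preference heterogeneity in markets with costly search. *Marketing Science* 40.

Onzo, K. and A. Ansari (2025). Bayesian nonparametric sequential search. *Journal of Marketing Research*.

Sato, H. and R. Shirakawa (2026). Feasible search behavior. arXiv:2609.16431.

Tian, K., W. Kong and G. Valiant (2017). Learning populations of parameters. *Advances in Neural Information Processing Systems* 30.

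Ursu, R., S. Seiler and E. Honka (2025). The sequential search model: A framework for empirical research. *Quantitative Marketing and Economics* 23.

Weitzman, M. (1979). Optimal search for the best alternative. *Econometrica* 47.

Yavorsky, D., E. Honka and K. Chen (2021). Consumer search in the U.S. auto industry: The role of dealership visits. *Quantitative Marketing and Economics* 19.

Zhang, T. (2025). A ranking representation of optimal sequential search. arXiv:2501.07514, version of May 2026.

## Appendix A: Omitted Proofs

### A.1 Proof of Lemma 1

A product is inspected only if $z_j>p_j$, and is bought only if in addition $u_j>p_j$. So nothing is bought if $w_j\le p_j$ for all $j$.

Conversely, suppose nothing is bought. The best value in hand is then $0$ when search stops. Every inspected product has $u_j\le p_j$ and every uninspected product has $z_j\le p_j$. Hence $w_j\le p_j$ for all $j$, and the inspected products are exactly those with $z_j>p_j$.

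Since $z_j\le p_j$ implies $w_j\le p_j$, this gives the first line of (2). The second line follows from Assumption 1, because $z_j(d_j)$ is a function of $\theta$. With fees, replace $u_j$ by $u_j-t_j$. ∎

### A.2 Proof of Proposition 1

Let $\bar z_j=z_j(1)$ and $\lambda_j=b_j/c_j(1)$, and define
$$
u_j'=\min\{u_j,\bar z_j\}+\lambda_j(u_j-\bar z_j)^+ .
$$
These values are independent given $\theta$. For $y\le\bar z_j$,
$$
(u_j'-y)^+=(u_j-y)^++(\lambda_j-1)(u_j-\bar z_j)^+,
$$
so the new gain function is $G_j'(y)=G_j(y)+b_j-c_j(1)$. Since $z_j(d)\le\bar z_j$, the reservation values under the new costs are unchanged.

Run the two searches side by side. If an inspected product has $u_j\le\bar z_j$, then $u_j'=u_j$. Otherwise both $u_j$ and $u_j'$ exceed $z_j(d_j)$. When $j$ was inspected, $z_j(d_j)-p_j$ exceeded the best value in hand and was at least every remaining net reservation value. Both consumers therefore stop and buy $j$. The action sequences coincide. ∎

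### A.3 Proof of Theorem 1

**Necessity without fees.** We have $N_j(p,d)=F_j(p)$ for $p<z_j(d)$ and $N_j(p,d)=1$ otherwise. Thus
$$
N_j(p,d)-N_j(p,1)=(1-F_j(p))\,\mathbf 1\{z_j(d)\le p<z_j(1)\}\ge0 .
$$
Its integral is $G_j(z_j(d))-G_j(z_j(1))$, which proves (5).

Fix $S$ and let $p_j\to\infty$ for $j\notin S$ in $Q_{\mathcal J}$. By Lemma 1 and dominated convergence, the data determine $\mathbb E\prod_{j\in S}N_j(p_j,d_j)$. Differencing in each $d_j$, they determine
$$
\mathbb E\prod_{j\in S}\big[N_j(p_j,d_j)-N_j(p_j,1)\big].
$$
Integrate over $(p_j)_{j\in S}$. By Tonelli's theorem and (5), the result is $\mathbb E\prod_{j\in S}(c_j(d_j)-c_j(1))$.

**Necessity with fees.** Conditional on $t$, we have $1-N_j=\Pr(z_j(d_j)>p_j,\ u_j>p_j+t_j\mid\theta)$. The same limits and inclusion–exclusion determine
$$
\mathbb E\prod_{j}(1-N_j)=\Pr\big(z_j(d_j)>p_j\text{ and }u_j>p_j+t_j\text{ for all }j\big).
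$$
As $(p,t)$ varies, this gives the joint distribution of $(z(d),u)$. Fees are independent of this vector and have a known distribution. Hence the data determine
$$
\mathbb E\prod_{j\in S}\big(u_j-t_j-z_j(d_j)\big)^+ .
$$
Given $\theta$, the factors are independent with means $c_j(d_j)$. The expectation therefore equals $\mathbb E\prod_{j\in S}c_j(d_j)$.

**Sufficiency.** We use the following construction.

**Lemma A.1.** *Let $K_0$ be a compact set of positive, strictly increasing vectors in $\mathbb R^R$, and let $t$ be an integrable random variable, possibly zero. There are numbers $y_1>\dots>y_R$ and distributions $F^c$, $c\in K_0$, on a common finite set, with probabilities affine in $c$, such that*
$$
\mathbb E(u-t-y_r)^+=c(r)\qquad(r=1,\dots,R)
$$
*whenever $u\sim F^c$ is independent of $t$.*

*Proof.* We first choose $\beta_1>\zeta_1>\beta_2>\zeta_2>\dots>\beta_R>\zeta_R$ so that the triangular system
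$$
\sum_{k\le r}\alpha_k(\beta_k-\zeta_r)=c(r),\qquad r=1,\dots,R, \tag{9}
$$
has a strictly positive solution $\alpha(c)$ for every $c\in K_0$. Start with $\beta_1=1$ and $\zeta_1=0$, so that $\alpha_1=c(1)$. Subtracting equation $r-1$ from equation $r$ gives
$$
\alpha_r(\beta_r-\zeta_r)=c(r)-c(r-1)-(\zeta_{r-1}-\zeta_r)\sum_{k<r}\alpha_k .
$$
On $K_0$, the increment $c(r)-c(r-1)$ is bounded away from zero and the earlier $\alpha_k$ are bounded. The right side is therefore positive if $\zeta_r$ is close enough to $\zeta_{r-1}$. Take any $\beta_r$ between them.

Set $\beta_0=\zeta_R-1$ and $\gamma(v)=\mathbb E(v-t)^+$. For $A>0$, let $u$ equal $A\beta_k$ with probability $\alpha_k/A$ for $k=1,\dots,R$, and $A\beta_0$ with the remaining probability. Then
$$
\mathbb E(u-t-A\zeta_r)^+=\gamma\big(A(\beta_0-\zeta_r)\big)+\sum_{k=1}^R\alpha_k\,\frac{\gamma(A(\beta_k-\zeta_r))-\gamma(A(\beta_0-\zeta_r))}{A}.
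$$
As $A\to\infty$, we have $\gamma(Av)/A\to v^+$ for all $v$, and $\gamma(Av)\to0$ for $v<0$. The right side is thus an affine map of $\alpha$ whose coefficients converge to those of (9).

For large $A$ this map is invertible. Its inverse is affine and converges to $\alpha(c)$ uniformly on $K_0$. Hence, for large $A$, the resulting $\alpha_k/A$ are positive and sum to less than one throughout $K_0$. Take $y_r=A\zeta_r$. ∎

With fees, let $K_0$ be the union of the $J$ projections of $K$. Assign to the profile $c$ the type $(F^{c_j},c_j)_j$. Every such type has the reservation values $z_j(d)=y_d$. The action sequence is therefore a function of $(u,p,d,t)$ that does not depend on $c$. Its probability is an integral against $F^{c_1}\otimes\dots\otimes F^{c_J}$, which is affine in each $c_j$ and so belongs to $\mathcal M$. If (3) holds, the populations obtained from $\nu$ and $\nu'$ generate the same data.

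Without fees, apply the construction with $t=0$ to the normalized schedules $\hat c_j=c_j-c_j(1)+1$. Then use Proposition 1 with $b_j=c_j(1)$ to restore the costs $c_j$ without changing behavior. The probability of each action sequence is affine in each $\hat c_j$, so it again belongs to $\mathcal M$, and the same conclusion follows.

**The width formula.** Let $\delta=\min_{M\in\mathcal M}\max_K|\Phi-M|$. The minimum is attained because $\mathcal M$ is finite-dimensional. Under (3), subtracting a minimizer from $\Phi$ gives $|\int\Phi\,d\nu-\int\Phi\,d\nu'|\le2\delta$.

If $\delta>0$, the Hahn–Banach and Riesz theorems give a signed measure $\lambda$ on $K$ with total variation one that annihilates $\mathcal M$ and has $\int\Phi\,d\lambda=\delta$. Since $1\in\mathcal M$, its positive and negative parts each have mass $1/2$. The distributions $\nu=2\lambda^+$ and $\nu'=2\lambda^-$ satisfy (3) and attain the difference $2\delta$. ∎

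### A.4 Proof of Corollary 1

In this case $\mathcal M$ consists of the polynomials in $\tau$ of degree at most $J$. Part 1 follows from Theorem 1.

For part 2, rescale $\tau$ to $[-1,1]$ and let $n=J+1$. By Jackson's theorem, every 1-Lipschitz function on $[-1,1]$ is within $\pi/(2n)$ of a polynomial of degree at most $J$ (Cheney, 1966, Chapter 4). The Wasserstein-1 distance is the largest difference in means over such functions, so (4) bounds it by $\pi/n$.

For the lower bound, let $\omega$ be uniform on $\{2k\pi/n\}_{k=0}^{n-1}$, or uniform on $\{(2k+1)\pi/n\}_{k=0}^{n-1}$. In both cases $\mathbb E\cos(l\omega)=0$ for $1\le l\le J$, so the two distributions of $\cos\omega$ share their first $J$ moments. Their distribution functions differ by exactly $1/n$ almost everywhere on $[-1,1]$, so their distance is $2/n$. With the intercepts held fixed, Theorem 1 makes them the distributions of $\tau$ in two equivalent populations. Multiplying both bounds by $(\overline\tau-\underline\tau)/2$ gives part 2.

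For part 3, let $\tau_1,\dots,\tau_k$ be the values, with $2k\le J$. The polynomial $\prod_i(\tau-\tau_i)^2$ has mean zero in every equivalent population, which is therefore supported on the same points. The means of the Lagrange interpolation polynomials give the probabilities.

With fees and a common cost, $\mathcal M$ consists of the polynomials in $c$ of degree at most $J$, and the same arguments apply. ∎

### A.5 Proof of Theorem 2

Write $\chi$ for characteristic functions and use tildes for the second structure. Let $P$ and $\tilde P$ be the distributions of $X$ and $\tilde X$. Put $g_j=(X-\varepsilon_j)^+$, so that $w_j=z_j-g_j$.

**Step 1: Removing tastes.** By Lemma 1, the two structures give the same distribution to $z$ and to $(w_1,w_2,z_3,\dots,z_J)$. For $\omega\in\mathbb R^J$, let $s=\sum_j\omega_j$ and
$$
\Psi(s,\omega_1,\omega_2)=\mathbb E\exp(isX-i\omega_1g_1-i\omega_2g_2).
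$$
Equality of characteristic functions gives
$$
\chi_\xi(\omega)\chi_X(s)=\chi_{\tilde\xi}(\omega)\chi_{\tilde X}(s),\qquad \chi_\xi(\omega)\Psi=\chi_{\tilde\xi}(\omega)\tilde\Psi. \tag{10}
$$
Hence $\chi_\xi(\omega)\,[\chi_{\tilde X}(s)\Psi-\chi_X(s)\tilde\Psi]=0$. By Assumption 3(b), $\chi_\xi$ and $\chi_X$ are nonzero on dense sets. By continuity the bracket vanishes for all $\omega$. Because $J\ge3$, it vanishes for all $(s,\omega_1,\omega_2)\in\mathbb R^3$.

For fixed $s$, this is an equality between the Fourier transforms of two finite complex measures in $(g_1,g_2)$, so those measures coincide. For $x\ge0$, define
$$
h_x(y)=F(y-x),\qquad \tilde h_x(y)=\Pr(\tilde\varepsilon_1<y-x).
$$
These are the conditional probabilities that a gap exceeds $x$, given $X=y$ and $\tilde X=y$ respectively. Also put $h_*=\tilde h_*=1$. The two gaps are conditionally independent, so for all $x,x'\in[0,\infty)\cup\{*\}$ and all $s$,
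$$
\chi_{\tilde X}(s)\int e^{isy}h_xh_{x'}\,dP=\chi_X(s)\int e^{isy}\tilde h_x\tilde h_{x'}\,d\tilde P. \tag{11}
$$

**Step 2: An isometry.** At $s=0$, equation (11) says that the families $(h_x)$ and $(\tilde h_x)$ have the same inner products. So $Uh_x=\tilde h_x$ defines a linear isometry on the span of the $h_x$, with $U1=1$. By Assumption 3(a) this span is dense in the real space $L^2(P)$. Thus $U$ extends to an isometry from $L^2(P)$ into $L^2(\tilde P)$. By bilinearity and continuity, for all $f_1,f_2\in L^2(P)$,
$$
\chi_{\tilde X}(s)\int e^{isy}f_1f_2\,dP=\chi_X(s)\int e^{isy}(Uf_1)(Uf_2)\,d\tilde P. \tag{12}
$$

**Step 3: The isometry is a change of variables.** Let $A$ be a Borel set and $\psi=U\mathbf 1_A$. Take $f_1=\mathbf 1_A$ and $f_2=1-\mathbf 1_A$ in (12). The left side is zero. The Fourier transform of the finite signed measure $\psi(1-\psi)\,d\tilde P$ therefore vanishes wherever $\chi_X\ne0$, and by continuity everywhere. Hence $\psi(1-\psi)=0$ almost surely, so $U$ maps indicators to indicators.

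For rational $q$, write $U\mathbf 1_{(-\infty,q]}=\mathbf 1_{E_q}$. Up to null sets the $E_q$ increase with $q$, because the difference between two of these indicators is the image of an indicator. By isometry, $\tilde P(E_q)=P((-\infty,q])$. Define
$$
T(y)=\inf\{q\in\mathbb Q:y\in E_q\}.
$$
Then $T$ is finite $\tilde P$-almost surely. By right-continuity of the distribution function of $X$, we have $\{T\le q\}=E_q$ almost surely. So $T(\tilde X)\overset d=X$. The map $f\mapsto f\circ T$ is an isometry that agrees with $U$ on the indicators of rational half-lines. Their span is dense, so $Uf=f\circ T$ for all $f$.

**Step 4: The change of variables is a translation.** By Step 3, there is a set $Y$ with $\tilde P(Y)=1$ on which $\tilde h_x=h_x\circ T$ for all rational $x\ge0$. Both sides are right-continuous in $x$, so the equality holds for all $x\ge0$. That is,
$$
\Pr(\tilde\varepsilon_1<v)=F\big(v+T(y)-y\big)\qquad\text{for all }y\in Y\text{ and }v\le y. \tag{13}
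$$
Apply (13) to $y,y'\in Y$ at $v=\min\{y,y'\}$. Since $F$ is strictly increasing, $T(y)-y=T(y')-y'$. Call this constant $-a$. Then $\tilde X\overset d=X+a$. By (13) and continuity of $F$, we also have $\tilde F(v+a)=F(v)$ for all $v<\bar x$.

**Step 5: Tastes and costs.** Substituting $\chi_{\tilde X}(s)=e^{ias}\chi_X(s)$ in (10) gives $\chi_\xi(\omega)=e^{ias}\chi_{\tilde\xi}(\omega)$ on a dense set, and hence everywhere. Thus $\tilde\xi\overset d=\xi-a\mathbf 1$.

Costs satisfy $\tilde c=\tilde G(\tilde X)=\int_{\tilde X}^\infty(1-\tilde F)$. If $\underline c=0$, then $\bar x=\infty$ and $\tilde F$ is a translate of $F$. So $\tilde c=G(\tilde X-a)\overset d=c$. If $\underline c>0$, then $G(\bar x)=\underline c$, and splitting the integral at $\bar x+a$ gives
$$
\tilde c=G(\tilde X-a)+b,\qquad b=\tilde G(\bar x+a)-\underline c .
$$

**Step 6: Sharpness.** Let $\underline c>0$ and $b>-\underline c$. Keep $\xi$, and set
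$$
\tilde c=c+b,\qquad \tilde\varepsilon_j=\min\{\varepsilon_j,\bar x\}+(1+b/\underline c)(\varepsilon_j-\bar x)^+ .
$$
Then $\tilde G(y)=G(y)+b$ for $y\le\bar x$, so $\tilde X=X$. A match value changes only when it exceeds the reservation value, and it then stays above it. As in Appendix A.2, the action sequences coincide. ∎

### A.6 Sufficient Conditions for Assumption 3

Suppose that $\chi_\varepsilon$ is nonzero on a dense set and $|\chi_\varepsilon(s)|\le Ce^{-\eta|s|}$ for some $\eta>0$. The normal, logistic and Gumbel distributions satisfy both conditions. By Fourier inversion, the density $F'$ extends to a bounded holomorphic function on a horizontal strip. Its zeros are isolated, so $F$ is continuous and strictly increasing.

If $\mathbb E[f(X)F(X-x)]=0$ for all $x\ge0$, then the real-analytic function $x\mapsto\mathbb E[f(X)F'(X-x)]$ vanishes for $x>0$, and so everywhere. Its Fourier transform is $\chi_\varepsilon(-s)\,\mathbb E[f(X)e^{isX}]$. The second factor thus vanishes on a dense set, and $f(X)=0$ almost surely. This proves (a).

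For (b), suppose that $\xi$ is normal and $\mathbb Ee^{\eta X}<\infty$ for some $\eta>0$. Then $\chi_X$ is the continuous boundary value of a function holomorphic in the strip $-\eta<\operatorname{Im}s<0$. By the reflection principle it cannot vanish on an interval. Since $\chi_\xi$ has no zeros, (b) follows.

The moment condition holds if $\underline c>0$, because $X$ is then bounded above. If $\varepsilon$ is normal with mean zero and variance $\sigma^2$, then $c\le\sigma e^{-X^2/(2\sigma^2)}$ on $\{X\ge0\}$. The condition therefore also holds whenever $\mathbb Ec^{-1/2}<\infty$, which covers log-normal and exponential costs. ∎

### A.7 Proof of Theorem 3

Fix $\theta$ and $j$, and let $V(p,d)=(G_j(p)-c_j^0-\tau d)^+$. This function is Lipschitz, and it is positive exactly when $p<z_j(d)$. Almost everywhere,
$$
\partial_pV=N_j(p,d)-1,\qquad \partial_dV=\tau\big(\mathbf 1\{z_j(d)\le p\}-1\big).
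$$
Integration by parts gives $\iint\partial_pV\,\partial_d\varphi_j=\iint\partial_dV\,\partial_p\varphi_j$. Constants integrate to zero against derivatives of $\varphi_j$. Writing $W_j=\int\varphi_j(z_j(d),d)\,dd$, we obtain
$$
\iint\mathbf 1\{z_j(d)\le p\}\,\partial_p\varphi_j=-W_j,\qquad \iint N_j\,\partial_d\varphi_j=-\tau W_j. \tag{14}
$$

The expectation on the right of (7) is the Lebesgue integral of $Q_S$ against the product of derivatives. Substitute (2). The integrand is bounded and has compact support, so Fubini's theorem applies. By (14), the integral equals $(-1)^J\mathbb E[\tau^{|S|}W]$. This proves (7).

For the last claim, take $\varphi_j(p,d')=\alpha_j(p)\rho_n(d'-d_j)$, where $\alpha_j$ is a smooth function supported in the observed price range and $\rho_n$ is a smooth approximate identity. Reservation values are continuous in the shifter, so $W$ converges boundedly to $\prod_j\alpha_j(z_j(d_j))$. By dominated convergence, the data determine $\mathbb E[\tau^k\prod_j\alpha_j(z_j(d_j))]$ for $k=0,\dots,J$.

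These integrals determine the finite measures $\mathbb E[\tau^k\mathbf 1\{z(d)\in\cdot\}]$ on the price range. The density of the $k$th measure with respect to the zeroth is the conditional moment. ∎

### A.8 Proof of Proposition 2

A consumer buys $j$ only if all of its indices along the way are positive, that is, only if $w_{j0}>p_j$. If she leaves without buying, every product has reached a nonpositive index, so $w_{j0}\le p_j$ for all $j$. The no-purchase probability is therefore $\mathbb E\prod_j\Pr(w_{j0}\le p_j\mid\theta)$.

By (8), $w_{j,\ell-1}=w_{j\ell}-(w_{j\ell}-z_{j\ell})^+$, and the subtracted term has conditional mean $c_{j\ell}$. Hence
$$
\mathbb E[w_{j0}\mid\theta]=\mathbb E[u_j\mid\theta]-\sum_\ell c_{j\ell}.
$$
Backward induction in (8) shows that raising the cost of one stage lowers $w_{j0}$ along every signal path. The resulting change in the conditional distribution function of $w_{j0}$ is therefore nonnegative, and its integral equals the cost increase. This is (5) for the stage in question. The necessity argument of Appendix A.3 now applies, using stage $\ell_j$ for product $j$. ∎
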